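\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathbf 1}

\title[Solvable mass exchange models]{A classification of solvable mass exchange models beyond the zero range case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reversible gradient mass exchange model is called solvable when its diffusion coefficient is constant and its mobility is a polynomial of degree at most two. Capanna, Gabrielli and Tsagkarogiannis classified the solvable zero range models. We remove the zero range assumption. For arbitrary two-site rates we parametrize all the solvable models. We obtain an explicit list when the law of the jumping mass depends on the departure site and the jump frequency is an arbitrary positive function of both sites. The list consists of two one-parameter deformations of the harmonic models, each with a discrete and a continuous version, the partial exclusion processes, and one isolated model with odd jumps. For integer masses we also prove that the stationary non equilibrium state has the Gaussian fluctuations and long range covariance predicted from the transport coefficients. The proof uses neither duality nor closed equations for the correlations.
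\end{abstract}

\keywords{Mass exchange models, gradient condition, stationary non equilibrium states}
\subjclass[2020]{60K35, 82C22, 39B22}
\maketitle

\section{Introduction}

A conservative system placed between two reservoirs at different densities reaches a stationary non equilibrium state (SNS), which usually has long range correlations. Explicit descriptions are rare. The basic example is the non local large deviations functional of the exclusion process \cite{DLS}. According to the macroscopic fluctuation theory \cite{mft}, the bulk dynamics enters this functional only through the diffusion coefficient $D$ and the mobility $\sigma$. In one dimension the resulting variational problem can be solved when $D$ is constant and $\sigma$ has degree at most two \cite{BGL}. We call such models \emph{solvable}.

Capanna, Gabrielli and Tsagkarogiannis \cite{CGT} asked which reversible gradient mass exchange models are solvable. Their main result \cite[Theorem 4.2]{CGT} treats zero range rates, which do not depend on the arrival site. In that class, constant diffusion and quadratic mobility single out the harmonic models of \cite{FGK,FG,FFG}. The Kipnis--Marchioro--Presutti (KMP) model \cite{KMP} and the exclusion and inclusion processes \cite{GRV} are solvable but lie outside the class. The classification of solvable misanthrope models is left open in \cite{CGT}, as are the description of all reversible gradient rates and a general proof of the Einstein relation.

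The closest later work is \cite{FGHS}. It assumes that the generator preserves polynomials of degree at most two, deduces that the invariant marginals belong to the list of Morris \cite{M}, and proves the hydrodynamic limit. The rates are not classified there. The gradient condition for single particle jumps with product rates and bounded occupation is characterized in \cite{GHS}, and the stationary states of generalized zero range models are studied further in \cite{vT}.

We prove three results. First, Lemma~\ref{swap} and Theorem~\ref{general} describe all solvable models, with no assumption on the form of the two-site rates. The arguments are elementary. They show that the class is infinite dimensional, so that a finite list requires some structure.

Second, our main result, Theorem~\ref{main}, gives the complete list for rates of the form $b(x,y)u(x,dq)$. Here $x$ and $y$ are the masses at the departure and arrival sites, and $q$ is the mass that jumps. This class contains the zero range models, the generalized misanthrope models of \cite{CGT}, and the KMP, exclusion and inclusion processes. We assume no regularity and nothing about the allowed jump sizes. The harmonic models turn out to lie on two curves of solvable models. For exponential or geometric marginals the first curve reaches the KMP model. For integer masses the second ends at the inclusion process. Besides these curves and partial exclusion there is exactly one further model. To our knowledge this model and the generic points of the two curves are new.

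Third, Theorem~\ref{clt} is a central limit theorem for the SNS, with the long range covariance found by Spohn for exclusion \cite{S}. It holds for every solvable model with integer masses that satisfies an irreducibility condition and a moment bound, and in particular for all the discrete models of the list. Such theorems are known for exclusion \cite{LMO}, for the classic zero range process \cite{GNR} and for the harmonic process \cite{RvT}. In those cases one has closed equations for the correlations or an explicit SNS. We use neither.

As in \cite{CGT}, the classification concerns the transport coefficients defined by the equilibrium formulas \eqref{trc}. We do not prove a large deviations principle, and we do not construct the continuous processes with infinite jump rate.

\smallskip
Section~\ref{s:models} introduces the models and describes the reversible gradient rates. Section~\ref{s:tc} treats the transport coefficients for arbitrary rates. Section~\ref{s:fact} contains the explicit classification, and Section~\ref{s:sns} the fluctuations of the SNS.

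\section{Models}\label{s:models}

\subsection{Invariant measures}
Let $g$ be a positive measure on $[0,\infty)$ that is not a point mass. After a shift of the mass we assume that $0$ belongs to its support. We suppose that $Z(\lambda)=\int e^{\lambda x}g(dx)$ is finite for $\lambda<\lambda_c$, where $\lambda_c\in(-\infty,\infty]$, and we set
\[
g_\lambda(dx)=\frac{e^{\lambda x}}{Z(\lambda)}\,g(dx),\qquad \rho=\frac{d}{d\lambda}\log Z,\qquad \chi(\rho)=\frac{d\rho}{d\lambda}.
\]
Thus $\rho$ and $\chi$ are the mean and the variance of $g_\lambda$. Both tend to zero as $\lambda\to-\infty$. We write $\lambda(\rho)$ for the inverse function and $\E_\lambda$ for expectation under products of $g_\lambda$. The letter $g$ also denotes the density or the weights of the measure.

\subsection{Exchange dynamics and reversibility}
A site with mass $x$ sends a mass $q\in(0,x]$ to a neighbor with mass $y$ at rate $Q(x,y,dq)$. The generator of one bond is
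\begin{align*}
LF(x,y)={}&\int Q(x,y,dq)\,[F(x-q,y+q)-F(x,y)]\\
&+\int Q(y,x,dq)\,[F(x+q,y-q)-F(x,y)].
\end{align*}
Rates that agree for $g\otimes g$ almost every $(x,y)$ are identified, and $Q=0$ is excluded. We write $s=x+y$ for the total mass and $w=x-q$ for the mass left behind.

The reverse of the jump $(x,y,q)$ is $(y+q,w,q)$. Detailed balance therefore says that
\begin{equation}\label{db}
g(dx)g(dy)Q(x,y,dq),\ \text{written in the variables }(w,y,q),\text{ is symmetric in }w,y.
\end{equation}

\subsection{Current and gradient condition}
Set
\[
M_1(x,y)=\int q\,Q(x,y,dq),\qquad M_2(x,y)=\int q^2\,[Q(x,y,dq)+Q(y,x,dq)].
\]
We always assume that $\E_\lambda M_1<\infty$ for $\lambda<\lambda_c$. A polynomial factor can be absorbed by increasing $\lambda$, so $(x+y)M_1$ and $M_2$ are integrable too. The model is \emph{gradient} if, for some function $H$, its instantaneous current satisfies
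\begin{equation}\label{grad}
j(x,y):=M_1(x,y)-M_1(y,x)=H(x)-H(y).
\end{equation}

\subsection{All reversible gradient models}
We call \emph{swap} the jump with $q=x-y>0$, which exchanges the two masses.

\begin{lemma}\label{swap}
Let $H$ be integrable for every $g_\lambda$. The reversible models satisfying \eqref{grad} are exactly
\[
Q(x,y,dq)=Q_0(x,y,dq)+\id(x>y)\,\frac{H(x)-H(y)-j_0(x,y)}{x-y}\,\delta_{x-y}(dq),
\]
where $Q_0$ is any reversible rate without swaps, possibly zero, whose current satisfies $j_0(x,y)\le H(x)-H(y)$ for $x>y$.
\end{lemma}

\begin{proof}
The swaps form the part of the measure in \eqref{db} carried by $\{w=y\}$. Hence \eqref{db} puts no constraint on their rate, and it holds for $Q$ if and only if it holds for the remaining part $Q_0$. For $x>y$, a swap of rate $\gamma\ge0$ adds $\gamma(x-y)$ to the current. So \eqref{grad} determines $\gamma$, and $\gamma\geq 0$ is the stated inequality.
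\end{proof}

For integer masses there are finitely many inequalities for each value of $s$. If $H$ is strictly increasing, every reversible $Q_0$ satisfies them after multiplication by a small enough positive function of $s$.

\subsection{Factorized rates}
We say that a model is \emph{factorized} if
\begin{equation}\label{fact}
Q(x,y,dq)=b(x,y)\,u(x,dq),
\end{equation}
where $u$ is any positive kernel and $b$ is measurable and strictly positive. If the support of $g$ is bounded, $b$ may vanish when $y$ is its largest point, that is, when the arrival site is full.

\begin{example}
The zero range models have $b=1$. The generalized misanthrope models of \cite{CGT} have $u(x,dq)=\id(q\le x)S(dq)$, and the KMP model is the case $b=1/(x+y)$, $S(dq)=dq$. The misanthrope processes of \cite{CC} correspond to $S=\delta_1$.
\end{example}

\section{Transport coefficients}\label{s:tc}

For a reversible gradient model we define, following \cite{CGT},
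\begin{equation}\label{trc}
D(\rho)=\frac{d}{d\rho}\,\E_{\lambda(\rho)}H,\qquad \sigma(\rho)=\frac12\,\E_{\lambda(\rho)}M_2 .
\end{equation}

\subsection{The Einstein relation}
The usual Dirichlet form computation works in this generality.

\begin{lemma}\label{einstein}
Every reversible gradient model satisfies $\sigma=\frac{d}{d\lambda}\E_\lambda H=D\chi$.
\end{lemma}

\begin{proof}
The derivative of $\E_\lambda H$ is the covariance of $x$ and $H(x)$. By \eqref{grad} it equals
\[
\tfrac12\,\E_\lambda[(x-y)j(x,y)]=\E_\lambda\int(x-y)\,q\,Q(x,y,dq).
\]
Write $x-y=(w-y)+q$. The first term integrates to zero by \eqref{db}, and the second gives $\sigma$.
\end{proof}

\subsection{Integrability for arbitrary rates}
We use the two families of measures
\begin{align}
g(n)&=\frac1{n!}\prod_{i=0}^{n-1}(1+\epsilon i),\quad n\in\mathbb N_0, &&\epsilon\ge0\ \text{ or }\ \epsilon=-1/K,\ K\in\mathbb N,\label{gd}\\
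g(dx)&=\frac{x^{\alpha-1}}{\Gamma(\alpha)}\,dx, &&\epsilon=1/\alpha>0.\label{gc}
\end{align}
In \eqref{gd} the laws $g_\lambda$ are negative binomial, Poisson or binomial, and $\chi=\rho+\epsilon\rho^2$. In \eqref{gc} they are gamma laws, and $\chi=\epsilon\rho^2$.

Item 1) of the next theorem concerns solvable models. Items 2) and 3) concern the transport coefficients for which the macroscopic theory predicts a local functional \cite{mft,CGT}.

\begin{theorem}\label{general}
Consider any reversible gradient model and let $c>0$.
\begin{itemize}
\item[1)] We have $D=c$ and $\sigma$ is a polynomial of degree at most two if and only if $H(x)-cx$ is constant and $g$ is given by \eqref{gd} or \eqref{gc}, up to the unit of mass and a factor $ke^{\lambda_0x}$. In this case $\sigma=c\chi$.
\item[2)] We have $D=c\sigma'$ if and only if $(H-H_0)g=k\,\delta_{1/c}*g$ for some constants $H_0$ and $k>0$.
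\item[3)] We have $\sigma=c$ if and only if $(H-H_0)g=-cg'$, as distributions on $\mathbb R$, for some constant $H_0$.
\end{itemize}
In each case all the corresponding rates are given by Lemma~\ref{swap}.
\end{theorem}

\begin{proof}
The condition $D=c$ means that $\E_\lambda[H-cx]$ is constant. By uniqueness of Laplace transforms, this holds if and only if $H-cx$ is constant $g$-almost everywhere. Lemma~\ref{einstein} then gives $\sigma=c\chi$.

It remains to find the measures with quadratic variance, which is the computation of \cite{M}, also used in \cite{CGT}. Since $\chi(0+)=0$, we have $\chi=v\rho+\epsilon\rho^2$ with $v\ge0$. If $v>0$, choose the unit of mass so that $v=1$. Solving $d\rho/d\lambda=\chi$ gives, after a shift of $\lambda$ and a normalization of $g$,
\begin{equation}\label{rhoz}
\rho=\frac{z}{1-\epsilon z},\qquad Z=(1-\epsilon z)^{-1/\epsilon},\qquad z=e^\lambda,
\end{equation}
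with $Z=e^z$ for $\epsilon=0$. The Taylor coefficients of $Z$ are \eqref{gd}, and they are nonnegative exactly for the stated values of $\epsilon$. If $v=0$ we get $\rho=\alpha/|\lambda|$ and $Z=|\lambda|^{-\alpha}$, which is \eqref{gc}.

By Lemma~\ref{einstein}, $D=c\sigma'$ is equivalent to $\sigma=c\,d\sigma/d\lambda$, and hence to $\E_\lambda H=H_0+ke^{\lambda/c}$. Similarly, $\sigma=c$ is equivalent to $\E_\lambda H=H_0+c\lambda$. Multiplying by $Z(\lambda)$ and inverting the Laplace transforms proves 2) and 3).
\end{proof}

From now on solvable models are \emph{normalized}: the units of mass and time are such that $g$ is \eqref{gd} or \eqref{gc} and $j(x,y)=x-y$.

\section{Factorized dynamics}\label{s:fact}

For an integer $n$, let $\bar n\in\{0,1\}$ be its residue modulo $2$. We use the convention $0^0=1$.

\begin{theorem}\label{main}
The normalized solvable models of the form \eqref{fact} are exactly the following.

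\smallskip
\noindent\emph{Integer masses}, with $g$ as in \eqref{gd} and $1\le q\le m$:
\begin{itemize}
\item[D1)] for $\epsilon\ge0$ and $r\ge0$,
\[
Q(m,n,q)=\frac{g(m-q)}{g(m)}\;\frac{\epsilon^{q-1}+r(1+\epsilon)(q-1)\epsilon^{q-2}}{q\,[1+r(m+n-1)]},
\]
where the second term of the numerator is zero for $q=1$;
\item[D2)] for $0\le\kappa\le\epsilon$,
\[
Q(m,n,q)=\frac{g(m-q)}{g(m)}\;\frac{(\epsilon-\kappa)^{q-1}}{q}\,[1+\kappa(m-q)]\,[1+\kappa n];
\]
\item[D3)] for $\epsilon=1$,
\[
Q(m,n,q)=\frac2q\;\frac{m+n+2\bar n}{m+n+\bar m+\bar n}\;\id(q\text{ odd});
\]
\item[D4)] for $\epsilon=-1/K$, $\ Q(m,n,q)=m(1-n/K)\,\id(q=1)$.
\end{itemize}

\noindent\emph{Continuous masses}, with $g$ as in \eqref{gc} and $0<q<x$:
\begin{itemize}
\item[C1)] for $p,r\ge0$ with $p+r=1$,
\[
Q(x,y,dq)=\Big(1-\frac qx\Big)^{\alpha-1}\frac{\alpha\,[p+r(\alpha+1)q]}{p+r(x+y)}\,\frac{dq}q;
\]
\item[C2)] for $\kappa\ge0$,
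\[
Q(x,y,dq)=\Big(1-\frac qx\Big)^{\alpha-1}\alpha e^{-\alpha\kappa q}\,[1+\kappa(x-q)]\,[1+\kappa y]\,\frac{dq}q .
\]
\end{itemize}
\end{theorem}

We first solve a functional equation and identify a common form of the rates D1, D2, C1 and C2. We then reduce a general factorized model to this form, for continuous and for integer masses. The second reduction has exactly the exceptions D3 and D4.

\subsection{A functional equation}
The next equation is a discrete special case of an addition equation whose analytic solutions were found by Braden and Buchstaber \cite{BB}. We need it for sequences, and give a direct proof.

\begin{lemma}\label{fe}
Let $f,a:\mathbb N_0\to\mathbb R$ and $W:\mathbb N\to(0,\infty)$ satisfy
\[
f(m)a(n)-a(m)f(n)=(m-n)W_{m+n},\qquad m\ne n .
\]
Then there are $\theta>0$ and a polynomial $P$ of degree one or two such that $\theta^{-n}f(n)$ and $\theta^{-n}a(n)$ span the same space as $1$ and $P(n)$.
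\end{lemma}

\begin{proof}
Multiplying $f$ and $a$ by a common exponential, and $f$ by a constant, we may assume $W_1=W_2=1$. Put $t=W_3$ and $v=W_4$. The numbers $\omega_{mn}=(m-n)W_{m+n}$ are $2\times2$ minors, so they satisfy the Pl\"ucker relation
\[
\omega_{ij}\omega_{kl}-\omega_{ik}\omega_{jl}+\omega_{il}\omega_{jk}=0.
\]
For the indices $(0,1,2,n)$ with $n\ge3$, and for $(0,1,3,4)$, this reads
\begin{equation}\label{rec}
(n-2)W_{n+2}=2(n-1)W_{n+1}-ntW_n,\qquad W_7=9tW_5-8v^2 .
\end{equation}
The recursion gives
\[
W_5=4v-3t^2,\quad W_6=12v-9t^2-2tv,\quad W_7=32v-24t^2-12tv+5t^3 .
\]
The second relation in \eqref{rec} then becomes $(v+2-3t)^2=4(1-t)^3$. Since $t>0$, there is $\tau\in(-1,1)$ with $t=1-\tau^2$ and $v=1-3\tau^2+2\tau^3$. Hence
\[
W_s=(1-\tau)^{s-2}\,[1+(s-2)\tau]\qquad\text{for }s=1,2,3,4.
\]
The right hand side has the form $\theta^s(p+rs)$. With $P(n)=pn+rn^2$ we have
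\[
(m-n)\,\theta^{m+n}[p+r(m+n)]=\theta^{m+n}[P(m)-P(n)].
\]
These are again minors, so $\theta^s(p+rs)$ satisfies the recursion and equals $W_s$ for all $s$. Taking $n=0,1$ shows that $\theta^mP(m)$ and $\theta^m[P(m)-P(1)]$ lie in the span of $f$ and $a$. They are independent because $P(1)\ne0$.
\end{proof}

\subsection{The two curves}

\begin{lemma}\label{curves}
Let $\epsilon\ge0$. Let $P$ be a polynomial of degree one or two that vanishes at $0$ and is positive on the rest of the support of $g$. For $\kappa\ge0$ set
\[
W(s)=P(s)/s,\qquad a=1+\kappa P,\qquad A=ga .
\]
Let $S$ be a positive measure on $(0,\infty)$ such that $T(dq)=qS(dq)$ satisfies
\begin{equation}\label{conv}
T*A=gP .
\end{equation}
Then the rates
\begin{equation}\label{regular}
Q(x,y,dq)=\frac{A(x-q)\,a(y)}{g(x)\,W(x+y)}\,S(dq)
\end{equation}
are reversible and have current $x-y$. The rates obtained in this way are exactly D1, D2, C1 and C2.
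\end{lemma}

\begin{proof}
We have $g(x)g(y)Q=A(w)A(y)S(dq)/W(w+y+q)$, which gives \eqref{db}. By \eqref{conv}, $M_1(x,y)=P(x)a(y)/W(x+y)$. The current is therefore $[P(x)-P(y)]/W(x+y)=x-y$.

Let $\Phi(\rho)=\E_{\lambda(\rho)}P$, a polynomial of the same degree as $P$. Equation \eqref{conv} is equivalent to
\begin{equation}\label{laplace}
\int e^{\lambda q}\,T(dq)=\frac{\Phi}{1+\kappa\Phi}.
\end{equation}
The derivative in $\lambda$ of the left hand side is positive and increasing. That of the right hand side is $\chi\Phi'/(1+\kappa\Phi)^2$, which tends to zero as $\rho\to\infty$ if $\kappa>0$ and $\deg P=2$. Hence $\kappa=0$ or $\deg P=1$. We may also rescale $P$, since \eqref{regular} is unchanged under $(P,S,\kappa)\mapsto(kP,kS,\kappa/k)$.

For integer masses and $\kappa=0$, take $P(n)=n+rn(n-1)$ with $r\ge0$. Then $\Phi=\rho+r(1+\epsilon)\rho^2$, and expanding in $z$ by \eqref{rhoz} gives D1. If $P(n)=n$, the right hand side of \eqref{laplace} is $z/[1-(\epsilon-\kappa)z]$. Its coefficients are nonnegative exactly when $\kappa\le\epsilon$, and this gives D2.

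For continuous masses and $\kappa=0$, take $P=px+rx^2$. Then $\Phi=p\alpha/|\lambda|+r\alpha(\alpha+1)/\lambda^2$, so $T(dq)=\alpha[p+r(\alpha+1)q]\,dq$, which gives C1. If $P=x$, the right hand side of \eqref{laplace} is $\alpha/(|\lambda|+\alpha\kappa)$. So $T(dq)=\alpha e^{-\alpha\kappa q}dq$, which gives C2.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for continuous masses}
Let $Q=bu$ be solvable, with $g$ as in \eqref{gc}. We show that it has the form \eqref{regular}. Call a function of two variables \emph{separable} if it is almost everywhere a sum of two functions of one variable. This is equivalent to the vanishing of its mixed differences almost everywhere, so it is preserved by local convergence in measure. Translations are continuous for this convergence.

\smallskip
\emph{Step 1: $b$ can be taken symmetric.}
Write the $\sigma$-finite measure $u(x,dq)dx$ in the variables $(w,q)$, and let $\upsilon$ be an equivalent probability measure. By \eqref{db} and $b>0$, the measures $\upsilon(dw,dq)e^{-y}dy$ and $\upsilon(dy,dq)e^{-w}dw$ are equivalent. Integrating out $y$, we see that $\upsilon$ is equivalent to $dw\,S_0(dq)$, where $S_0$ is its second marginal. Thus $u(x,dq)=v(x-q,q)S_0(dq)$ with $v>0$. For $S_0$-almost every $q$, \eqref{db} becomes
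\begin{equation}\label{dbc}
g(w+q)g(y)b(w+q,y)v(w,q)=g(y+q)g(w)b(y+q,w)v(y,q)
\end{equation}
for almost every $(w,y)$. With $\ell=\log b$, it follows that $\ell(w+q,y)-\ell(y+q,w)$ is separable.

The measure $S_0$ charges every interval $(0,\delta)$, since otherwise the current would vanish on $(0,\delta)^2$. Letting $q\to0$, we find that $\ell(x,y)-\ell(y,x)$ is separable. Being antisymmetric, it has the form $\beta(x)-\beta(y)$. We move the factor $e^{\beta(x)}$ from $b$ to $u$, and so may assume that $b$ is symmetric.

Put $U(x)=\int q\,u(x,dq)$. The gradient condition now reads
\begin{equation}\label{bU}
b(x,y)=\frac{x-y}{U(x)-U(y)} .
\end{equation}
Hence $U$ agrees almost everywhere with a nonnegative, strictly increasing, right continuous function. We use this version, and define $b$ off the diagonal by \eqref{bU}.

\smallskip
\emph{Step 2: $U$ is rational.}
Let $\Delta_t(x,y)=\ell(x+t,y)-\ell(x,y+t)$. By Step 1, the set of $t>0$ for which $\Delta_t$ is separable contains arbitrarily small numbers. It is closed in $(0,\infty)$. It is also stable under addition, because
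\[
\Delta_{t+t'}(x,y)=\Delta_t(x+t',y)+\Delta_{t'}(x,y+t).
\]
So it is all of $(0,\infty)$. Since $\Delta_t$ is antisymmetric, we obtain
\[
\Delta_t(x,y)=\Delta_t(x,y')-\Delta_t(y,y')
\]
for almost every $(x,y,y',t)$. By taking limits from above in the four variables, the identity holds whenever it involves no diagonal value of $\ell$.

Fix $h=2^{-k}$ and an irrational $y'>0$. Define $a_h>0$ on $h\mathbb N$ by $a_h(h)=1$ and $a_h(x+h)=a_h(x)e^{\Delta_h(x,y')}$. The last identity shows that, for $x>y$ in $h\mathbb N$, the ratio $a_h(x)a_h(y)/b(x,y)$ depends only on $x+y$. By \eqref{bU}, the pair $(Ua_h,a_h)$ satisfies the hypothesis of Lemma~\ref{fe} along this progression. So on $h\mathbb N$ the function $U$ is the ratio of two independent linear combinations of $1$ and a polynomial $P$ of degree one or two. We may take $P(0)=0$.

The rational functions obtained for different $k$ agree on $\mathbb N$, so they coincide. This rational function has no pole in $[0,\infty)$, because $U$ is bounded on bounded sets. It equals $U$ everywhere by right continuity. Its numerator and denominator have no common zero, so after rescaling $P$ we can write
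\[
U=U(0+)+\frac{P}{a},\qquad a=1+\kappa P>0\ \text{ on }[0,\infty).
\]
Since $U$ is strictly increasing, $P>0$ on $(0,\infty)$. Hence $\kappa\ge0$.

\smallskip
\emph{Step 3: the rates.}
Now \eqref{bU} gives $b(x,y)=a(x)a(y)/W(x+y)$. With $A=ga$, equation \eqref{dbc} says that $v(w,q)A(w+q)/A(w)$ does not depend on $w$. Therefore $u(x,dq)=A(x-q)S(dq)/A(x)$ for a positive measure $S$, which is \eqref{regular}. The definition of $U$ gives $T*A=AU=U(0+)A+gP$, that is,
\[
\int e^{\lambda q}\,T(dq)=U(0+)+\frac{\Phi}{1+\kappa\Phi}.
\]
Letting $\lambda\to-\infty$ shows that $U(0+)=0$. So \eqref{conv} holds, and Lemma~\ref{curves} applies. \qed

\subsection{Proof of Theorem~\ref{main} for integer masses}
Let $Q=bu$ be solvable, with $g$ as in \eqref{gd}. By \eqref{db}, no jump leaves the support of $g$. In particular the jumps are integers.

\smallskip
\emph{Step 1: single particle jumps.}
Suppose that only $q=1$ occurs. For fixed $s=m+n$, detailed balance and the gradient condition give
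\[
g(m)g(n)Q(m,n,1)-g(m+1)g(n-1)Q(m+1,n-1,1)=g(m)g(n)(m-n),
\]
where impossible jumps have rate zero. Starting from the smallest admissible $m$, this determines all the rates. The rates $m(1+\epsilon n)$ are reversible and have current $m-n$, so they are the only solution. They are D4 if $\epsilon<0$, and D2 with $\kappa=\epsilon$ otherwise.

If $\epsilon=-1/K$, then $b(m,K-1)>0$ forces $u(m,q)=0$ for $q\ge2$, so this case is complete. From now on $\epsilon\ge0$ and some jump of size at least two occurs.

\smallskip
\emph{Step 2: reduction to residue classes.}
By \eqref{db} and $b>0$, if $u(m,q)>0$ for one $m\ge q$, then this holds for every $m\ge q$. Call such a $q$ \emph{allowed}. Since $j(1,0)=1$, the size $1$ is allowed, and we normalize $u(m,1)=1$. Then $\gamma(w,n)=g(w+1)g(n)b(w+1,n)$ is symmetric, and for every allowed $q$,
\begin{equation}\label{dbd}
\frac{\gamma(w+q-1,n)}{\gamma(w,n+q-1)}=\frac{u(n+q,q)}{u(w+q,q)} .
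\end{equation}
Fix an allowed $q_0=d+1\ge2$. Choose a positive sequence $A$ with $A(n+d)=A(n)/u(n+q_0,q_0)$, and put $B(w,n)=\gamma(w,n)/[A(w)A(n)]$. Then
\begin{equation}\label{B}
B(w,n)=B(n,w),\qquad B(w+d,n)=B(w,n+d).
\end{equation}
These properties persist if $A$ is multiplied by an exponential or by a positive $d$-periodic sequence. Define
\[
a=\frac Ag,\qquad f(0)=0,\qquad f(m)=\frac{A(m-1)}{g(m)}\sum_q q\,u(m,q)>0\quad(m\ge1).
\]
The gradient condition becomes
\begin{equation}\label{G}
B(m-1,n)f(m)a(n)-B(m,n-1)a(m)f(n)=m-n,
\end{equation}
where terms containing $f(0)$ are omitted.

Let $m$ and $n$ lie in the same class $i$ modulo $d$. By \eqref{B}, the two coefficients in \eqref{G} are equal and depend only on $i$ and $m+n$. Lemma~\ref{fe} shows that on this class
\[
f(m)=\theta_i^mf_i(m),\qquad a(m)=\theta_i^ma_i(m).
\]
The polynomials $f_i,a_i$ have degree at most two and positive leading coefficients. They span a two dimensional space containing $1$, so they are coprime and not both constant.

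\smallskip
\emph{Step 3: comparison of the classes.}
Fix a class $i$ and a large $s\equiv i$. For $m\equiv0$ with $0<m<s$, and $n=s-m$, the two coefficients $B_1,B_2$ in \eqref{G} do not depend on $m$. Thus
\[
(\theta_0/\theta_i)^m\,\theta_i^s\,\big[B_1f_0(m)a_i(s-m)-B_2a_0(m)f_i(s-m)\big]=2m-s .
\]
If $\theta_i\ne\theta_0$, this equation has at most six real roots $m$, by two applications of Rolle's theorem. That is impossible for large $s$. So all the $\theta_i$ are equal, and after multiplying $A$ by an exponential we may take them to be $1$. For large $s\equiv i$ we then have the polynomial identity
\begin{equation}\label{poly}
B_1f_0(x)a_i(s-x)-B_2a_0(x)f_i(s-x)=2x-s .
\end{equation}

Suppose that one of the two products has degree at least two in $x$. The leading terms must cancel, so $B_1/B_2$ does not depend on $s$. Setting $x=s/2$ shows that the polynomials $f_0a_i$ and $a_0f_i$ are proportional. By coprimality, $f_i$ is a multiple of $f_0$ and $a_i$ is a multiple of $a_0$.

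Otherwise both products have degree at most one. The polynomial $f_0$ is not constant, because $f_0(0)=0$. So $f_0$ is linear and $a_i$ is constant. It follows that $f_i$ is linear and $a_0$ is constant.

In both cases $a_i$ is a positive multiple of $a_0$. Multiplying $A$ by a periodic sequence, we arrange that $a_i=a_0$ for all $i$ and $a_0(0)=1$. Let $P$ be a positive multiple of $f_0$, with $P(x)=x$ if $f_0$ is linear. We have shown that
\begin{equation}\label{fa}
a=1+\kappa P,\qquad f(m)=k_m\,[P(m)+c_m].
\end{equation}
Here $k_m>0$ and $c_m$ are $d$-periodic, and $c_0=0$. All the $c_m$ vanish unless $P(x)=x$ and $\kappa=0$. Positivity of $f$ and $a$ gives $P>0$ on $\mathbb N$ and $\kappa\ge0$. As before we put $W(s)=P(s)/s$.

\smallskip
\emph{Step 4: the periodic terms.}
Fix any two classes for $m$ and $n$. For large $s=m+n$, equation \eqref{G} is again a polynomial identity:
\[
X\,[P(x)+c_m]\,a(s-x)-Y\,a(x)\,[P(s-x)+c_n]=2x-s,
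\]
where $X=k_mB(m-1,n)$ and $Y=k_nB(m,n-1)$. If all the $c_m$ vanish, setting $x=s/2$ gives $X=Y$, and then $X=1/W(s)$. If $P(x)=x$ and $a=1$, we compare the two coefficients in $x$. In both cases
\begin{equation}\label{Bformula}
B(m-1,n)=\frac{s+2c_n}{k_m\,W(s)\,(s+c_m+c_n)} .
\end{equation}
The left hand side is symmetric in $w=m-1$ and $n$. Letting $s\to\infty$ with the classes fixed gives $k_{w+1}=k_{n+1}$, so $k_m$ is a constant $k$. The symmetry then reads
\[
(s+2c_n)(s+c_{n+1}+c_w)=(s+2c_w)(s+c_{w+1}+c_n).
\]
The coefficient of $s$ shows that $c_n+c_{n+1}$ does not depend on $n$. Hence $c_n=c\,\bar n$ for some constant $c$.

With these values, direct substitution shows that \eqref{Bformula} solves \eqref{G} for every $s\ge1$. Its denominator is positive because $f>0$ on $\mathbb N$. Given $f$ and $a$, equation \eqref{G} determines $B$ recursively from $m=0$. So \eqref{Bformula} holds for all $m\ge1$ and $n\ge0$.

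For an allowed $q$, set $S_q(n)=u(n+q,q)A(n+q-1)/A(n)$. Then \eqref{dbd} reads
\begin{equation}\label{ratio}
\frac{S_q(n)}{S_q(w)}=\frac{B(w+q-1,n)}{B(w,n+q-1)} .
\end{equation}
For every fixed $w$, the right hand side tends to $1$ as $n\to\infty$. So $S_q(w)$ does not depend on $w$. Call its value $kS(q)$, and set $S(q)=0$ if $q$ is not allowed. With $T(q)=qS(q)$ we obtain
\begin{equation}\label{final}
\begin{gathered}
Q(m,n,q)=\frac{s+2c\bar n}{s+c\bar m+c\bar n}\;\frac{A(m-q)a(n)}{g(m)W(s)}\,S(q),\\
(T*A)(m)=g(m)\,[P(m)+c\bar m].
\end{gathered}
\end{equation}
If $c=0$, Lemma~\ref{curves} gives D1 or D2.

\smallskip
\emph{Step 5: the isolated model.}
Let $c\ne0$, so that $P(x)=x$ and $A=g$. For $q$ even, $w$ odd and $n$ even, the right hand side of \eqref{ratio} is $s/(s+2c)\ne1$, where $s=w+n+q$. Hence only odd sizes are allowed.

Regard $Z$ in \eqref{rhoz} as a function of $z$. Then $Z(-z)/Z(z)=e^{-2\Lambda}$, where $\Lambda=z+\epsilon^2z^3/3+\cdots$ is odd. By \eqref{final},
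\[
\sum_qT(q)z^q=\frac z{1-\epsilon z}+\frac c2\,\big(1-e^{-2\Lambda}\big).
\]
The even part of this series must vanish, so $\epsilon z^2/(1-\epsilon^2z^2)=c\sinh^2\Lambda$. The coefficients of $z^2$ and $z^4$ give
\[
c=\epsilon,\qquad 3\epsilon^3=c\,(2\epsilon^2+1).
\]
Since $c\ne0$ and $\epsilon\ge0$, we get $c=\epsilon=1$. Then $g=1$ and $\sum_qT(q)z^q=2z/(1-z^2)$, which is D3.

Conversely, the rates D3 are invariant under $(m,n)\mapsto(n+q,m-q)$ for odd $q$, so they are reversible. Their current is
\[
\frac{(s+2\bar n)(m+\bar m)-(s+2\bar m)(n+\bar n)}{s+\bar m+\bar n}=m-n .
\]
This completes the proof. \qed

\begin{remark}
The rates in Theorem~\ref{main} are of zero range type only for $r=0$ or $\kappa=0$. These are the harmonic models of \cite[Theorem 4.2]{CGT}, together with independent particles when $\epsilon=0$. The KMP model is C1 with $\alpha=1$ and $p=0$, and its discrete version is D1 with $\epsilon=1$ and $r=1/2$. The inclusion process is D2 with $\kappa=\epsilon>0$.
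\end{remark}

\begin{remark}
The theorem settles the misanthrope case $Q=b(x,y)S(dq)$ raised in \cite[Section 5.2]{CGT}. By inspection, the solvable models of this form are D1 with $\epsilon=1$, C1 with $\alpha=1$, D3, and the single particle rates $m(1+\epsilon n)$. In the whole factorized class, a strictly concave quadratic mobility with constant diffusion occurs only for partial exclusion.
\end{remark}

\section{Fluctuations of the stationary state}\label{s:sns}

Consider any normalized solvable model with integer masses, not necessarily factorized. We assume the following.
\begin{itemize}
\item[(H1)] For each $s$, the dynamics of one bond is irreducible on the pairs $(m,n)$ with $m+n=s$ and $g(m)g(n)>0$.
\item[(H2)] There are $\delta\in(0,1)$ and $C_0>0$ such that
\[
M_2(m,n)\le(1-\delta)(m^2+n^2)+C_0(1+mn).
\]
\end{itemize}
We place the model on the sites $1,\dots,N-1$. At rate one, the mass $\eta_1$ is replaced by an independent sample from $g_{\lambda(\rho_-)}$. The same happens to $\eta_{N-1}$, with density $\rho_+$. Let $\mathcal L_N$ be the generator, and set
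\[
\bar\rho(u)=\rho_-+(\rho_+-\rho_-)u,\qquad \xi_i=\eta_i-\bar\rho(i/N),\qquad Y_N(\phi)=\frac1{\sqrt N}\sum_{i=1}^{N-1}\phi(i/N)\,\xi_i .
\]

\begin{theorem}\label{clt}
Under (H1) and (H2) there is a unique stationary measure $\mu_N$. Let $\phi\in C^2[0,1]$ vanish at $0$ and $1$. Under $\mu_N$, the variable $Y_N(\phi)$ converges in law to a centered Gaussian with variance
\begin{equation}\label{var}
\int_0^1\chi(\bar\rho)\,\phi^2\,du+2\epsilon\,(\rho_+-\rho_-)^2\iint_{0<u<v<1}u(1-v)\,\phi(u)\phi(v)\,du\,dv .
\end{equation}
All the models D1--D4 satisfy (H1) and (H2).
\end{theorem}

In general $M_2$ is not a polynomial, as D3 shows, so the equations for the correlations are not closed. The main difficulty is the uniform integrability of $\eta_i^2$. We derive it from two identities that hold whenever the current is linear. Step 3 adapts the entropy production method of \cite{GPV,ELS}.

\begin{proof}
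\emph{Step 1: the stationary measure.}
In this step constants may depend on $N$. Let $|\eta|$ be the total mass. Up to time $t_0$ we have $|\eta(t)|\le|\eta(0)|+I$, where $I$ is the sum of the samples drawn by the reservoirs. The variable $I$ has all moments. In particular the chain does not explode, and it is irreducible by (H1).

With $\xi_0=\xi_N=0$ we have
\begin{equation}\label{heat}
\mathcal L_N\xi_i=\xi_{i-1}-2\xi_i+\xi_{i+1}.
\end{equation}
So for $t_0$ large, $\E_\eta|\eta(t_0)|\le|\eta|/4+C$. It follows that
\[
\E_\eta|\eta(t_0)|^2\le|\eta|\,\E_\eta|\eta(t_0)|+\E[(|\eta|+I)I]\le|\eta|^2/2+C .
\]
Hence the chain is positive recurrent, and $\mu_N$ has finite second moments.

From now on $\E$ is the expectation under $\mu_N$. The total jump rate is at most $2+\sum_iM_2(\eta_i,\eta_{i+1})$, which is integrable. So $\E\mathcal L_NF=0$ for bounded $F$. The same holds for polynomials $F$ of degree at most two, since their Dynkin martingales are dominated by $C(1+|\eta(0)|+I)^2$. In particular $\E\xi_i=0$.

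\smallskip
\emph{Step 2: second moments.}
From now on constants do not depend on $N$. Put $\Gamma_i=M_2(\eta_i,\eta_{i+1})$ for $1\le i\le N-2$, and
\[
\Gamma_0=\chi(\rho_-)+(\eta_1-\rho_-)^2,\qquad \Gamma_{N-1}=\chi(\rho_+)+(\eta_{N-1}-\rho_+)^2 .
\]
Let $G$ be a symmetric matrix, extended by zero to the indices $0$ and $N$. Then
\begin{equation}\label{quad}
\mathcal L_N\sum_{i,k}G_{ik}\xi_i\xi_k=2\sum_{i,k}G_{ik}\,\xi_i\,\mathcal L_N\xi_k+\sum_{i=0}^{N-1}\Gamma_i\,(G_{ii}+G_{i+1,i+1}-2G_{i,i+1}).
\end{equation}
Define
\[
\mathsf A=\sum_i\E\xi_i^2,\quad \mathsf B=\sum_i\E\xi_i\xi_{i+1},\quad \mathsf M=\sum_{i=0}^{N-1}\E\Gamma_i,\quad \mathsf R=\E(\Gamma_0+\Gamma_{N-1}).
\]
We take expectations in \eqref{quad}, first for the Green function $G_{ik}=i(N-k)/N$, $i\le k$, and then for the identity matrix. This gives
\begin{equation}\label{two}
2\mathsf A=(1-1/N)\,\mathsf M,\qquad 4\mathsf A-4\mathsf B=2\mathsf M-\mathsf R .
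\end{equation}
In particular $4\mathsf B\le\mathsf R$. By (H2), $2\mathsf A\le\mathsf M\le2(1-\delta)\mathsf A+C_0\mathsf B+CN+\mathsf R$. Therefore
\[
\mathsf A+\mathsf M\le C(N+\mathsf R).
\]

To bound $\mathsf R$, let $l=\lfloor\sqrt N\rfloor$ and $X=\sum_{i=1}^l(1-\frac{i-1}l)\eta_i$. Since $X\ge\eta_1$, the left reservoir contributes at most $-\eta_1^2+C(1+X)$ to $\mathcal L_NX^2$. Thus
\[
\mathcal L_NX^2\le-\eta_1^2+C(1+X)+\frac2l\,X\eta_{l+1}+\frac1{l^2}\sum_{i=1}^l\Gamma_i .
\]
We have $\E X\le Cl$ and $X\eta_{l+1}\le\sqrt l\,\sum_i\eta_i^2$. So $\E\eta_1^2\le Cl+Cl^{-1/2}(N+\mathsf R)$, and the same bound holds at the other end. It follows that $\mathsf R\le CN^{3/4}$ for large $N$. In summary,
\begin{equation}\label{bounds}
\mathsf R=o(N),\qquad \mathsf B\le o(N),\qquad \mathsf A\le CN,\qquad \mathsf M=2\mathsf A+O(1).
\end{equation}

\smallskip
\emph{Step 3: local limits are mixtures of equilibria.}
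Let $\pi$ be the product equilibrium measure of density $\max(\rho_-,\rho_+)$. Let $\psi=\sqrt{\mu_N/\pi}$, and let $\psi_k$ be its truncation to $[1/k,k]$. Then
\[
0=\E\,\mathcal L_N\log\psi_k\le\E[\mathcal L_N\psi_k/\psi_k].
\]
We let $k\to\infty$ by dominated convergence, using $\psi_k(\eta')/\psi_k(\eta)\le1+\psi(\eta')/\psi(\eta)$. For the bulk jumps, the dominating sum is finite by reversibility and the Cauchy--Schwarz inequality. For the reservoirs it is bounded uniformly in $N$, because $g_{\lambda(\rho_\pm)}$ have bounded density with respect to the marginal of $\pi$. Writing $r_i$ for the jump rates of the bond $(i,i+1)$, we obtain
\begin{equation}\label{dir}
\sum_{i=1}^{N-2}\sum_{\eta,\eta'}\pi(\eta)\,r_i(\eta,\eta')\,[\psi(\eta')-\psi(\eta)]^2\le C .
\end{equation}

Let $\nu_N$ be the law of $(i/N,(\eta_{i+k})_{k\in\mathbb Z})$, where $i$ is uniform in $\{1,\dots,N-1\}$ and $\eta$ is extended by zero. These laws are tight. Let $\nu=du\,\nu_u$ be a limit point.

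Fix a finite interval of $\mathbb Z$ and two configurations $\zeta,\zeta'$ on it that are linked by a jump of positive rate. Let $h_i(\zeta)$ be the $\mu_N$-probability of seeing $\zeta$ on the interval translated by $i$, divided by $\pi(\zeta)$. By \eqref{dir} and the triangle inequality in $L^2(\pi)$,
\[
\sum_i\Big(\sqrt{h_i(\zeta)}-\sqrt{h_i(\zeta')}\Big)^2\le C(\zeta,\zeta').
\]
Divide by $N$ and use (H1). We find that, for almost every $u$ and every finite interval, $\nu_u(\zeta)/\prod_kg(\zeta_k)$ depends only on $\sum_k\zeta_k$.

By de Finetti's theorem, $\nu_u$ is then a mixture of product measures with a random marginal $p$. Put $t=p/g$ on the support of $g$. If $m+n=m'+n'$, the property just proved, applied to four sites, shows that $t(m)t(n)-t(m')t(n')$ has second moment zero. So $t$ is geometric, or is concentrated at an endpoint of the support. Thus $p=g_{\lambda(\varrho)}$ for a random density $\varrho$, where we include the point masses at the endpoints.

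\smallskip
\emph{Step 4: local equilibrium and uniform integrability.}
By \eqref{bounds}, $\eta_0$ is bounded in $L^2(\nu_N)$. Hence $\varrho$ has mean $\bar\rho(u)$ under $\nu_u$. Fatou's lemma and $\mathsf B\le o(N)$ give
\[
\int_0^1\nu_u(\varrho^2)\,du=\nu(\eta_0\eta_1)\le\limsup_N\nu_N(\eta_0\eta_1)\le\int_0^1\bar\rho^{\,2}\,du .
\]
So $\varrho=\bar\rho(u)$ almost surely. The whole sequence $\nu_N$ therefore converges to $\nu$, and $\nu_N(\eta_0\eta_1)\to\nu(\eta_0\eta_1)$.

Put $\bar\chi=\int_0^1\chi(\bar\rho)\,du$. By (H2), the function
\[
\Theta=(1-\delta)(\eta_0^2+\eta_1^2)+C_0(1+\eta_0\eta_1)-M_2(\eta_0,\eta_1)
\]
is nonnegative. Lemma~\ref{einstein} gives $\nu(M_2)=2\bar\chi$, while \eqref{bounds} gives $\nu_N(M_2)=2\mathsf A/N+o(1)$. Therefore
\[
\nu_N(\Theta)-\nu(\Theta)=-2\delta\,(\mathsf A/N-\bar\chi)+o(1).
\]
By Fatou's lemma, $\limsup\mathsf A/N\le\bar\chi$. This means that $\nu_N(\eta_0^2)\to\nu(\eta_0^2)$, and likewise for $\eta_1^2$. Hence $\eta_0^2$, $\eta_1^2$ and $M_2(\eta_0,\eta_1)$ are uniformly integrable under $\nu_N$.

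It follows that, for every continuous function $J$,
\begin{equation}\label{lln}
\frac1N\sum_{i=0}^{N-1}J(i/N)\,\Gamma_i\longrightarrow2\int_0^1J\,\chi(\bar\rho)\,du\qquad\text{in }L^1(\mu_N).
\end{equation}
To see this, replace $\Gamma_i$ by its average over $k$ consecutive bonds, which costs $o(1)$. By uniform integrability, the upper limit of the $L^1$ distance is then at most
\[
\|J\|_\infty\int\Big|\frac1k\sum_{i=0}^{k-1}M_2(\eta_i,\eta_{i+1})-2\chi(\bar\rho(u))\Big|\,d\nu .
\]
This tends to zero as $k\to\infty$, because each $\nu_u$ is a product measure.

\smallskip
\emph{Step 5: the Gaussian limit.}
Let $e_k(u)=\sqrt2\sin(\pi ku)$ and $Y_k=Y_N(e_k)$. By \eqref{heat}, $N^2\mathcal L_NY_k=-\omega_kY_k$, where $\omega_k=4N^2\sin^2(\pi k/2N)$. The squared increments of $e_k$ over one bond are at most $2\omega_k/N^2$. So $\E\mathcal L_NY_k^2=0$ gives
\begin{equation}\label{l2}
\E Y_k^2\le\mathsf M/N\le C\qquad\text{for all }k,
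\end{equation}
the case $\omega_k=0$ being trivial since then $Y_k=0$.

Let $\phi=\sum_{k\le n}t_ke_k$ and $F=e^{\mathrm iY_N(\phi)}$. A current $j$ across the bond $(i,i+1)$ changes $Y_N(\phi)$ by $jN^{-3/2}[\phi'(i/N)+O(1/N)]$. A Taylor expansion gives
\[
0=N^2\,\E\mathcal L_NF=-\E\Big[F\Big(\mathrm i\sum_k\omega_kt_kY_k+\frac1{2N}\sum_i\phi'(i/N)^2\,\Gamma_i\Big)\Big]+o(1).
\]
Indeed, the remainder is at most
\[
\frac CN\Big(1+\mathsf R+\sum_{i=1}^{N-2}\E\big[\Gamma_i\min\{1,(\eta_i+\eta_{i+1})N^{-3/2}\}\big]\Big),
\]
which tends to zero by \eqref{bounds} and uniform integrability.

Let $\Psi$ be the characteristic function of a limit point of $(Y_1,\dots,Y_n)$. By \eqref{lln} and \eqref{l2}, it is of class $C^1$ and satisfies
\[
\sum_k\pi^2k^2t_k\,\partial_k\Psi(t)=-\Psi(t)\int_0^1\chi(\bar\rho)\,(\phi')^2\,du .
\]
Integrate this equation along the curve $t_ke^{-\pi^2k^2\tau}$, which ends at the origin, where $\Psi=1$. We find that $Y_N(\phi)$ converges to a centered Gaussian with variance
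\[
2\int_0^\infty\!\!\int_0^1\chi(\bar\rho)\,(\phi_\tau')^2\,du\,d\tau,
\]
where $\phi_\tau$ solves the heat equation with zero boundary values and $\phi_0=\phi$.

We have $2(\phi_\tau')^2=(\phi_\tau^2)''-\partial_\tau\phi_\tau^2$ and $(\chi\circ\bar\rho)''=2\epsilon(\rho_+-\rho_-)^2$. Integrating by parts, the variance becomes
\[
\int_0^1\chi(\bar\rho)\,\phi^2\,du+\epsilon(\rho_+-\rho_-)^2\,\langle\phi,(-\partial_u^2)^{-1}\phi\rangle,
\]
which is \eqref{var}. A general $\phi$ as in the statement has summable sine coefficients, so \eqref{l2} extends the result to it.

\smallskip
\emph{Step 6: the models D1--D4.}
In all these models the admissible unit jumps have positive rate, so (H1) holds. For D4 the masses are bounded, and (H2) is trivial. For D3 we have $\sum_{q\le m,\,q\text{ odd}}2q=(m+\bar m)^2/2$. Hence $M_2\le\frac34[(m+1)^2+(n+1)^2]$, which implies (H2).

For D1, in the notation of Lemma~\ref{curves}, $\sum_qq^2Q(m,n,q)=V(m)/W(m+n)$, where $\E_\lambda V=\chi\Phi'$. The $k$-th factorial moment of $g_\lambda$ is $\rho^k\prod_{i<k}(1+\epsilon i)$. Therefore
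\[
V(m)=m+\Big(\frac\epsilon{1+\epsilon}+2r\Big)m(m-1)+\frac{2r\epsilon}{1+2\epsilon}\,m(m-1)(m-2).
\]
For $m\ge1$ we get $V(m)/W(m+n)\le V(m)/W(m)\le\frac{2\epsilon}{1+2\epsilon}m^2+Cm$, and (H2) follows.

For D2 we may assume $\kappa>0$. The weight $g(n)$ is comparable to $\epsilon^n(n+1)^{1/\epsilon-1}$, so $g(m-q)/g(m)\le C(q+1)\epsilon^{-q}$. The series $\sum_qq(q+1)(1-\kappa/\epsilon)^{q-1}$ converges. Hence $M_2\le C(1+m)(1+n)$, which implies (H2).
\end{proof}

\end{document}
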